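\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ee}{\varepsilon}
\newcommand{\zz}{\zeta}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Cl}{\mathcal C}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\title{Invariant manifolds for a singular ODE via an integral formula for the asymptotic phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bianchini and Spinolo on the center stable and the uniformly stable manifold of
$$
\frac{dU}{dt}=\frac{1}{\zz(U)}\phi_s(U)+\phi_{ns}(U)
$$
near a point where $\zz$, $\phi_s$ and $\phi_{ns}$ vanish. One convergent integral provides coordinates in which the slow variables evolve independently of the fast ones. In these coordinates both manifolds are products, and the regularity of the time rescaling and the decomposition of the orbits follow from elementary differential inequalities. For $\Cl^2$ data we obtain every conclusion of the theorem except the $\Cl^1$ regularity of the uniformly stable manifold at the points where $\zz=0$. We show that this conclusion is false for $\Cl^2$ data, and we prove it for $\Cl^3$ data.

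\vspace{0.3cm}
\noindent{\bf Key words:} singular ordinary differential equation, center stable manifold, uniformly stable manifold, asymptotic phase.
\end{abstract}

\section{Introduction}
This paper deals with the equation
\begin{equation}\label{e:sing}
\frac{dU}{dt}=\frac{1}{\zz(U)}\phi_s(U)+\phi_{ns}(U),\qquad U\in\R^N,
\end{equation}
where $\phi_s$, $\phi_{ns}$ and the scalar function $\zz$ are of class $\Cl^2$ and vanish at the origin. We set $F=\phi_s+\zz\phi_{ns}$ and we call $\Sg=\{\zz=0\}$ the singular set. Away from $\Sg$, the rescaling
\begin{equation}\label{e:time}
\frac{dt}{d\tau}=\zz(U),\qquad t(0)=0,
\end{equation}
turns \eqref{e:sing} into
\begin{equation}\label{e:reg}
\frac{dU}{d\tau}=F(U).
\end{equation}

When $\zz$ is a constant parameter, \eqref{e:sing} belongs to geometric singular perturbation theory, for which we refer to Fenichel \cite{Fen79} and Jones \cite{Jones}. When $\zz$ depends on the unknown, a solution may reach $\Sg$ in finite time and cease to be differentiable. Equations of this kind govern the viscous profiles of the compressible Navier Stokes system in Eulerian coordinates \cite{BSpro,BSbl}.

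Bianchini and Spinolo \cite{BS} found conditions, recalled in Section \ref{s:hyp}, under which \eqref{e:sing} has a center stable manifold and a uniformly stable manifold made of regular orbits. The second one collects the orbits that converge at a uniform exponential rate to a given curve $E$ of equilibria. We prove their main result, Theorems 1.1 and 4.2 of \cite{BS}, in the following form. The detailed statement is Theorem \ref{t:main}.

\begin{teo}\label{t:intro}
Under Hypotheses \ref{h:neg}--\ref{h:slow}, a small ball around the origin contains two locally invariant manifolds $\M^s\subseteq\M^{cs}$: the uniformly stable manifold of \eqref{e:sing} relative to $E$, and a center stable manifold. The manifold $\M^{cs}$ is $\Cl^1$. The manifold $\M^s$ is $\Cl^1$ outside $\Sg$, and everywhere if the data are $\Cl^3$.

If an orbit $U(\tau)$, $\tau\ge0$, lies on one of them and $\zz(U(0))>0$, then $\zz(U)$ stays positive and \eqref{e:time} defines a diffeomorphism of $[0,+\infty[$ onto itself. Moreover $U=U_{sl}+U_f+U_p$, where $U_{sl}$ is an orbit on a center manifold of \eqref{e:reg}, $U_f$ is the difference between an orbit contained in $\Sg$ and its limit, and
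$$
|U_f(\tau)|\le C|U_f(0)|e^{-c\tau},\qquad
|U_p(\tau)|\le C\,|\zz(U_{sl}(0))|\,|U_f(0)|\,e^{-c\tau}
$$
for some constants $c,C>0$.
\end{teo}

In \cite{BS} the manifold $\M^s$ is said to be $\Cl^1$ across $\Sg$ for $\Cl^2$ data. We do not prove this, because it is false: see Section \ref{s:example}. The survey \cite{BSpro} assumes $\Cl^3$ data. In the other direction, we show that the assertions on the rescaling and on the decomposition hold for all orbits in the ball.

The proof in \cite{BS} first reaches a normal form through a chain of changes of variables. It then attaches a slaving manifold to each slow orbit by means of two contractions. Its hardest part is the differentiation of the fixed points with respect to the slow orbit, in spaces with several exponential weights.

We go in the opposite direction and attach a slow orbit to each initial datum. Let $x(\tau)$ be the center component of a solution of \eqref{e:reg} and let $\psi_\tau$ be the flow on the center manifold. The \emph{asymptotic phase}
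\begin{equation}\label{e:limit}
\xi=\lim_{\tau\to+\infty}\psi_{-\tau}\big(x(\tau)\big)
\end{equation}
is given by an exponentially convergent integral, which can be differentiated under the integral sign. Taking $\xi$ as a coordinate removes the fast variables from the slow equation. This single step replaces both the normal form and the slaving construction. The only fixed point argument we carry out is the classical one for orbits converging to equilibria, with one weight. The only invariant manifold result we quote is the existence of center and center stable manifolds for a non singular equation, which \cite{BS} also takes as known.

The tools have well known origins. Formula \eqref{e:limit} is a wave operator, and we treat it by Cook's method \cite{Cook}. Nelson \cite{Nelson} used wave operators to linearize vector fields. The existence of a differentiable asymptotic phase is not new: it belongs to the theory of stable foliations (see Fenichel \cite{Fen77}, Eldering, Kvalheim and Revzen \cite{EKR} and, for a recent treatment by graph transforms, MacDonald \cite{Mac}). We use none of that theory. Lemma \ref{l:perron} follows Perron \cite{Perron} and Irwin \cite{Irwin}. The hypotheses, the reduction to the slow equation and the form of the decomposition come from \cite{BS}.

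After a toy model, Section \ref{s:hyp} lists the hypotheses and gives the counterexample. Section \ref{s:us} contains two lemmas on non singular equations, and Section \ref{s:inv} applies them to \eqref{e:sing}.

\subsection{A toy model}
Let $U=(\zz,x,z)\in\R^3$, with $\zz>0$, and let \eqref{e:reg} be
$$
d\zz/d\tau=0,\qquad dx/d\tau=\zz(x+z),\qquad dz/d\tau=-z .
$$
On the center manifold $\{z=0\}$ the flow multiplies $x$ by $e^{\zz\tau}$, so \eqref{e:limit} gives
$$
\xi=x+\int_0^{+\infty}\zz e^{-(1+\zz)\tau}z\,d\tau=x+\frac{\zz z}{1+\zz}.
$$
This quantity satisfies $d\xi/dt=\xi$, an equation which is neither singular nor coupled with $z$. Hence $\M^s=\M^{cs}=\{\xi=0\}$. On this surface $U_{sl}=(\zz,0,0)$, $U_f=(0,0,z)$ and $U_p=(0,-\zz z/(1+\zz),0)$.

\section{Hypotheses}\label{s:hyp}
\subsection{Conditions on the equation}
The following are Hypotheses 3--8 of \cite{BS}. They are required only near the origin.

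\begin{hyp}\label{h:neg}
No eigenvalue of $DF(0)$ has positive real part.
\end{hyp}
\begin{hyp}\label{h:grad}
$\nabla\zz(0)\ne0$.
\end{hyp}
\begin{hyp}\label{h:center}
$F$ vanishes on the intersection of $\Sg$ with any center manifold of \eqref{e:reg}.
\end{hyp}
\begin{hyp}\label{h:E}
$F$ vanishes on a $\Cl^1$ curve $E$ that crosses $\Sg$ transversally at the origin.
\end{hyp}
\begin{hyp}\label{h:fast}
$\nabla\zz\cdot F=0$ on $\Sg$.
\end{hyp}
By Hypotheses \ref{h:grad} and \ref{h:fast}, $\nabla\zz\cdot F=G\zz$ for a continuous function $G$ (see Section \ref{s:prel}).
\begin{hyp}\label{h:slow}
$G$ vanishes at the zeros of $F$ that belong to $\Sg$.
\end{hyp}

The two remaining hypotheses of \cite{BS} are conventions. The first is the sign $\zz(U(0))>0$, which we write out where it is needed. The second is a cut-off of $F$ outside a small ball. We work instead with the unmodified equation and follow each orbit as long as it stays in the ball. We return to the cut-off in Remark \ref{r:cut}.

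\subsection{An example}\label{s:example}
Let $U=(u_1,\dots,u_4)$, $\zz=u_1$, $q=u_1^2+u_2^2<1$, $\phi_{ns}=0$ and
$$
\phi_s=F=\Big(0,\ -u_1u_2,\ -\frac{2u_1^2u_2^2}{q\log q},\ -u_4\Big).
$$
The third component is a function homogeneous of degree two, divided by $\log q$. Its derivatives of order $k\le2$ are $o(q^{1-k/2})$ as $q\to0$, so $F$ is $\Cl^2$. On $\Sg$ we have $F=(0,0,0,-u_4)$, and $G\equiv0$. All the hypotheses hold, with $E$ equal to the $u_1$ axis.

Along the solutions of \eqref{e:sing} with $u_1>0$, the components $u_2$ and $u_4$ decay exponentially, while $u_1$ and $u_3-u_1\log|\log q|$ are constant. Such a solution converges to $E$ if and only if
\begin{equation}\label{e:graph}
u_3=u_1\log\frac{\log(u_1^2+u_2^2)}{\log u_1^2}.
\end{equation}
The tangent space to $\M^s$ at the origin is $\{u_3=0\}$. If $\M^s$ were $\Cl^1$, near the origin it would be the graph of a Lipschitz function of $(u_1,u_2,u_4)$, given by \eqref{e:graph} for $u_1>0$. But for fixed $u_2\neq0$ and $u_1\to0^+$, formula \eqref{e:graph} gives $u_3\to0$ and $u_3/u_1\to-\infty$. Thus $\M^s$ is not $\Cl^1$ in any neighbourhood of the origin.

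\section{Two lemmas on non singular equations}\label{s:us}
\subsection{Notations and preliminary results}\label{s:prel}
The letter $C$ denotes constants that depend neither on time nor on the solution under consideration. A prime on a solution stands for $d/d\tau$. A set is \emph{locally invariant} if every solution that starts on it stays on it for small positive and negative times.

We use the following classical theorem (see \cite{Van,ChowLu}).

\begin{teo}\label{t:cm}
Let a vector field of class $\Cl^k$, $1\le k<+\infty$, vanish at the origin. Then it has a center manifold and a center stable manifold. These are locally invariant $\Cl^k$ graphs over the center space and the center stable space of the linearization, respectively, and they are tangent to these spaces at the origin. The second one can be chosen to contain every point whose forward orbit stays in a suitable neighbourhood of the origin.
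\end{teo}

We also need two elementary facts.
\begin{itemize}
\item[(D)] Let $\alpha$ and $\beta$ be $\Cl^k$, $k\ge1$, with $\alpha$ scalar, $\alpha(0)=0$ and $\nabla\alpha(0)\ne0$. If $\beta=0$ on $\{\alpha=0\}$, then $\beta/\alpha$ extends to a $\Cl^{k-1}$ function near the origin. Indeed, taking $\alpha$ as first coordinate, $\beta/\alpha=\int_0^1\partial_1\beta(\theta\alpha,\cdot)\,d\theta$.
\item[(R)] If a scalar function satisfies $|w'|\le c|w|/2$ on $[0,+\infty[$, with $c>0$, then $|w(\tau)|\ge|w(0)|e^{-c\tau/2}$. In particular, $w=O(e^{-c\tau})$ implies $w(0)=0$.
\end{itemize}

\subsection{The asymptotic phase}
\begin{lem}\label{l:phase}
Consider, near the origin of $\R^m\times\R^n$, the system
\begin{equation}\label{e:xz}
x'=a(x)+B(x,z)z,\qquad z'=A(x,z)z,
\end{equation}
where $a$ is $\Cl^2$ and the matrices $A$, $B$ are $\Cl^1$. Assume that $a$, $Da$ and $B$ vanish at the origin and that the eigenvalues of $A(0)$ have negative real part. Then there is a $\Cl^1$ matrix $K(x,z)$, with $K(0)=0$, such that
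$$
\xi=x+K(x,z)z
$$
satisfies $\xi'=a(\xi)$ along every solution of \eqref{e:xz} close to the origin.
\end{lem}

\begin{proof}
Choose a scalar product on $\R^n$ and $\ee>0$ with $\langle A(0)z,z\rangle\le-6\ee|z|^2$. Multiply $a$, $B$ and $A-A(0)$ by smooth cut-off functions $\chi(\cdot/r)$ equal to $1$ near the origin. If $r$ is small, the new coefficients satisfy everywhere
$$
|Da|\le\ee,\qquad |B|\le\ee,\qquad \langle Av,v\rangle\le-5\ee|v|^2,
$$
and $D^2a$, $DA$, $DB$ are bounded. It is enough to treat this modified system.

Let $X(\tau)=(x(\tau),z(\tau))$ be the solution starting at $X=(x,z)$, with $|z|<1$. Then $z(\tau)=Z(\tau)z$, where $Z'=A(X(\tau))Z$ and $Z(0)=I$. Let $\psi_\tau$ be the flow of $a$. Since $a\circ\psi_{-\tau}=D\psi_{-\tau}\,a$, we have
\begin{equation}\label{e:cook}
\frac{d}{d\tau}\psi_{-\tau}(x(\tau))=k(\tau,X)z,\qquad
k(\tau,X):=D\psi_{-\tau}(x(\tau))\,B(X(\tau))\,Z(\tau).
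\end{equation}

We estimate $k$ and its derivative with respect to $X$. For $0\le\sigma\le\tau$,
$$
|Z(\tau)Z(\sigma)^{-1}|\le e^{-5\ee(\tau-\sigma)},\qquad |D\psi_{-\tau}|\le e^{\ee\tau}.
$$
The Jacobian of \eqref{e:xz} is $J=\left(\begin{smallmatrix}Da&B\\0&A\end{smallmatrix}\right)+O(|z|)$, so $\langle Jv,v\rangle\le(2\ee+C|z|)|v|^2$. As $|z(\tau)|\le e^{-5\ee\tau}$ is integrable, it follows that $|D_XX(\tau)|\le Ce^{2\ee\tau}$. Differentiating the linear equations solved by $Z$ and by $D\psi_{-\tau}$, and using variation of constants, we get
\begin{align*}
|D_XZ(\tau)|&\le C\int_0^\tau e^{-5\ee(\tau-\sigma)}e^{2\ee\sigma}e^{-5\ee\sigma}\,d\sigma\le Ce^{-3\ee\tau},\\
|D^2\psi_{-\tau}|&\le C\int_0^\tau e^{\ee(\tau-\sigma)}e^{2\ee\sigma}\,d\sigma\le Ce^{2\ee\tau}.
\end{align*}
By the product rule, $|k|+|D_Xk|\le Ce^{-\ee\tau}$. Therefore
$$
K(X):=\int_0^{+\infty}k(\tau,X)\,d\tau
$$
is $\Cl^1$, and $K(0)=0$ because $B(0)=0$. Integrating \eqref{e:cook} we find
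$$
\xi(X):=x+K(X)z=\lim_{\tau\to+\infty}\psi_{-\tau}(x(\tau)).
$$
Hence $\xi(X(\sigma))=\lim_\tau\psi_{-\tau}(x(\tau+\sigma))=\psi_\sigma(\xi(X))$ for $\sigma\ge0$, which is the claim.
\end{proof}

\subsection{The uniformly stable manifold of a curve of equilibria}
\begin{lem}\label{l:perron}
Let $f$ be a $\Cl^1$ vector field near the origin of $\R^m$ that vanishes on a $\Cl^1$ curve $\gamma(s)$, with $\gamma(0)=0$ and $\gamma'(0)\ne0$. Let $V$ be the stable space of $L=Df(0)$, and let the eigenvalues of $L|_V$ have real part less than $-c<0$. There are an arbitrarily small open neighbourhood $\mathcal O$ of the origin in $\R\times V$ and a topological embedding $\Gamma:\mathcal O\to\R^m$, with locally invariant image, such that:
\begin{enumerate}
\item $\Gamma(s,v)=s\gamma'(0)+v+o(|s|+|v|)$.
\item The orbit of $f$ starting at $\Gamma(s,v)$ satisfies $|x(t)-\gamma(s)|\le C|v|e^{-ct}$ and $|x(t)|\le C|x(0)|$ for $t\ge0$. Conversely, if a forward orbit stays close enough to the origin and $x(t)-\gamma(s)=O(e^{-ct})$ for some $s$, then it lies on $\Gamma(\mathcal O)$.
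\item If $f$ is $\Cl^2$ near the closure of the forward orbit of $\Gamma(s,v)$, then $\Gamma$ is a $\Cl^1$ immersion near $(s,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the spectral projection onto $V$. Let $\mathcal Y$ be the Banach space of continuous maps $w:[0,+\infty[\to\R^m$ with $\|w\|=\sup_t e^{ct}|w(t)|<+\infty$. The operator
$$
\mathcal Tw(t)=\int_0^te^{(t-\sigma)L}Pw(\sigma)\,d\sigma-\int_t^{+\infty}e^{(t-\sigma)L}(I-P)w(\sigma)\,d\sigma
$$
is bounded on $\mathcal Y$. Since $f(\gamma(s))=0$, we can write
$$
R(s,w):=f(\gamma(s)+w)-Lw=H(s,w)w,\qquad H(s,w)=\int_0^1Df(\gamma(s)+\theta w)\,d\theta-L,
$$
where $H$ is continuous and $H(0,0)=0$. For $w\in\mathcal Y$, variation of constants shows that $\gamma(s)+w$ is an orbit with $Pw(0)=v$ if and only if
\begin{equation}\label{e:perron}
w=e^{tL}v+\mathcal TR(s,w).
\end{equation}
Fix $r>0$ such that $\|\mathcal T\|\,|D_wR|\le1/2$ for $|s|,|w|\le r$. Then \eqref{e:perron} has at most one solution in $\mathcal Y$ with $\sup|w|\le r$. For small $(s,v)$ its right hand side is a contraction of the ball $\{\|w\|\le r\}$, continuous in $(s,v)$. The fixed point is thus continuous in $(s,v)$, and $\|w\|\le C|v|$. We take $\mathcal O$ so small that $\|w\|<r$ on its closure, and we set $\Gamma(s,v)=\gamma(s)+w(0)$.

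Since $|w(0)-v|\le C|v|\sup_t|H(s,w(t))|$, property 1 holds. As $\gamma'(0)\in\ker L$ does not belong to $V$, it gives $|s|+|v|\le C|\Gamma(s,v)|$ for small $\mathcal O$, and the estimates in property 2 follow. Uniqueness in \eqref{e:perron} gives the converse statement. Applied to small time translates of $w$, it also gives local invariance. The point $\Gamma(s,v)$ determines the limit $\gamma(s)$ of its orbit, and then $v$. So $\Gamma$ is continuous and injective on the closure of $\mathcal O$, and it is an embedding.

To prove property 3, note that near the given solution \eqref{e:perron} involves only the values of $f$ near the closure of the orbit. After a cut-off we may then assume that $f$ is $\Cl^2$ everywhere, so that $H$ is $\Cl^1$. The map $(s,w)\mapsto H(s,w(\cdot))$ is $\Cl^1$ with values in the bounded continuous functions, because $DH$ is uniformly continuous on bounded sets. Its product with $w$ is therefore $\Cl^1$ with values in $\mathcal Y$. By the implicit function theorem the fixed point is $\Cl^1$ in $(s,v)$. Finally, let $(\hat s,\hat v)\in\ker D\Gamma$ and let $\hat w\in\mathcal Y$ be the corresponding derivative of $w$. The function $\hat s\gamma'(s)+\hat w(t)$ solves the linearized equation with zero initial datum, so it vanishes. Letting $t\to+\infty$ we get $\hat s=0$, and then $\hat v=P\hat w(0)=0$.
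\end{proof}

\section{Invariant manifolds for the singular equation}\label{s:inv}
\subsection{Slow and fast dynamics}\label{s:slow}
Let $V^c$ and $V^{--}$ be the center space and the stable space of $DF(0)$. By Hypothesis \ref{h:neg} we can write $U=x+y$ and $F=F_c+F_-$ according to $\R^N=V^c\oplus V^{--}$. We fix a center manifold $\M^c$ of \eqref{e:reg}, as regular as the data, and call it the \emph{manifold of slow dynamics}. It is parameterized by $\iota(x)=x+h(x)$, where $h$ takes values in $V^{--}$, $h(0)=0$ and $Dh(0)=0$.

Set $z=y-h(x)$ and $a=F_c\circ\iota$. The invariance of $\M^c$ means that $F_-\circ\iota=Dh\,a$. Hence \eqref{e:reg} takes the form \eqref{e:xz}, with
$$
B=\int_0^1D_yF_c(\iota(x)+\theta z)\,d\theta,\qquad
A=\int_0^1D_yF_-(\iota(x)+\theta z)\,d\theta-Dh(x)B .
$$
Here $a$ is $\Cl^2$, the matrices $A$ and $B$ are $\Cl^1$, $B(0)=0$, and $A(0)$ is the restriction of $DF(0)$ to $V^{--}$. Since $A$ is invertible near the origin, $z=0$ at every equilibrium. Thus $E$ is parameterized by $\iota(\gamma(s))$, for a $\Cl^1$ curve $\gamma$ in $V^c$ with $\gamma(0)=0$.

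Let $\zz_0=\zz\circ\iota$. By Hypothesis \ref{h:E}, $\nabla\zz_0(0)\cdot\gamma'(0)\ne0$. Hypothesis \ref{h:center} and (D) give
$$
a=\zz_0f,
$$
where $f$ is $\Cl^1$. Moreover $f$ is $\Cl^2$ on $\{\zz_0\ne0\}$, and everywhere if the data are $\Cl^3$. On $\M^c$, equation \eqref{e:sing} reduces to the non singular \emph{slow equation}
\begin{equation}\label{e:slow}
dx/dt=f(x).
\end{equation}
The function $\nabla\zz_0\cdot f=G\circ\iota$ is $\Cl^1$, and it vanishes on $\{\zz_0=0\}$ by Hypotheses \ref{h:center} and \ref{h:slow}. Using (D) again,
\begin{equation}\label{e:g}
\nabla\zz_0\cdot f=g\,\zz_0,\qquad g\ \text{continuous}.
\end{equation}
Both $f$ and $g$ vanish at $\gamma(s)$ for $s\ne0$, hence also at the origin. In particular $Da(0)=0$, so Lemma \ref{l:phase} applies.

Let $V^{0-}$ be the stable space of $Df(0)$. The center stable space of $Df(0)$ contains $T_0E$, so it equals $T_0E\oplus V^{00-}$, where $V^{00-}$ is its intersection with $T_0\Sg$. We fix any $c>0$ such that the eigenvalues of $DF(0)$ on $V^{--}$ and those of $Df(0)$ on $V^{0-}$ have real part less than $-c$. We also fix $\ee>0$ and a scalar product such that $\langle A(0)v,v\rangle\le-(c+2\ee)|v|^2$, and we set $\lambda=c+\ee$.

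The next proposition is proved in Section \ref{s:change}.

\begin{pro}\label{p:change}
Near the origin there are $\Cl^1$ coordinates $(\xi,z)\in V^c\times V^{--}$, tangent to the identity at the origin, in which \eqref{e:reg} reads
\begin{equation}\label{e:nf}
\xi'=a(\xi)=\zz_0(\xi)f(\xi),\qquad z'=A(\xi,z)z,
\end{equation}
with $A$ of class $\Cl^1$ and $\langle Av,v\rangle\le-\lambda|v|^2$. Moreover,
\begin{equation}\label{e:back}
U=\iota(\xi)+\Lambda(\xi,z)z,\qquad \zz(U)=\mu(\xi,z)\,\zz_0(\xi),
\end{equation}
where $\Lambda$ is $\Cl^1$, $|\Lambda z|\ge|z|/2$ and $1/2\le\mu\le2$.
\end{pro}

We use these coordinates on a set $\Omega=\{|\xi|<r,\ |z|<r\}$. We take $r$ so small that $A$ and $\Lambda$ are Lipschitz on $\Omega$ and that
$$
|Da|\le\ee,\qquad |g|\le c/2,\qquad |\zz|\le1\qquad\text{on }\Omega .
$$

\subsection{The center stable and the uniformly stable manifold}
\begin{teo}\label{t:main}
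Let Hypotheses \ref{h:neg}--\ref{h:slow} hold. There are constants $\delta,C>0$ and two manifolds $\M^s\subseteq\M^{cs}$ in the ball $\{|U|<\delta\}$ with the following properties. In 2--5, $U(\tau)$ is any solution of \eqref{e:reg} starting in the ball, and $T\le+\infty$ is its exit time.
\begin{enumerate}
\item $\M^s$ and $\M^{cs}$ are locally invariant for \eqref{e:reg}, and hence for \eqref{e:sing} outside $\Sg$. They are parameterized by
$$
T_0E\oplus V^{0-}\oplus V^{--}\qquad\text{and}\qquad T_0E\oplus V^{00-}\oplus V^{--}
$$
respectively, and are tangent to these spaces at the origin. $\M^{cs}$ is $\Cl^1$. $\M^s$ is a topological manifold which is $\Cl^1$ outside $\Sg$, and everywhere if $F$ and $\zz$ are $\Cl^3$.
\item If $\zz(U(0))>0$, then $\zz(U(\tau))\ge\zz(U(0))/\big(C(1+\tau)\big)$ on $[0,T[$. If also $T=+\infty$, then \eqref{e:time} defines a $\Cl^1$ diffeomorphism of $[0,+\infty[$ onto itself, and $U(\tau(t))$ solves \eqref{e:sing} for all $t\ge0$.
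\item On $[0,T[$ we have $U=U_{sl}+U_f+U_p$, where $U_{sl}$ is an orbit on $\M^c$, $U_f=W-W(+\infty)$ for a convergent orbit $W$ of \eqref{e:reg} contained in $\Sg$, and
$$
|U_f(\tau)|\le C|U_f(0)|e^{-c\tau},\qquad
|U_p(\tau)|\le C\,|\zz(U_{sl}(0))|\,|U_f(0)|\,e^{-c\tau}.
$$
If $U$ lies on $\M^{cs}$, then $U_{sl}$ lies on a center stable manifold of the slow equation. If $U$ lies on $\M^s$, then $U_{sl}$ lies on the uniformly stable manifold of the slow equation.
\item Let $\zz(U(0))>0$ and $T=+\infty$. Then $U$ lies on $\M^{cs}$. It lies on $\M^s$ if and only if $U(\tau(t))-U_\infty=O(e^{-ct})$ for some $U_\infty\in E$.
\item If $U(0)\in\M^s$, $\zz(U(0))>0$ and $|U(0)|<\delta/C$, then $T=+\infty$ and $U$ lies on $\M^s$.
\end{enumerate}
\end{teo}

\begin{proof}
\emph{Step 1: the manifolds.}
Let $\N^{cs}$ be the center stable manifold of \eqref{e:slow} given by Theorem \ref{t:cm}, and let $\N^s=\Gamma(\mathcal O)$ be given by Lemma \ref{l:perron}. If $\mathcal O$ is small, the forward orbits starting on $\N^s$ stay close to the origin, so $\N^s\subseteq\N^{cs}$. For small $\delta$ we define, in the coordinates $(\xi,z)$,
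$$
\M^{cs}=\{|U|<\delta:\ \xi\in\N^{cs}\},\qquad \M^s=\{|U|<\delta:\ \xi\in\N^s\}.
$$
By \eqref{e:nf}, $\xi(\tau)$ moves along an orbit of $f$, whatever $z$ is. Hence both sets are locally invariant. They are open pieces of the products $\N^{cs}\times V^{--}$ and $\N^s\times V^{--}$, which gives the parameterizations, the tangent spaces and the regularity of $\M^{cs}$. For $\Cl^3$ data $f$ is $\Cl^2$, so $\M^s$ is $\Cl^1$ by Lemma \ref{l:perron}.

For $\Cl^2$ data, consider a point of $\M^s\setminus\Sg$. By \eqref{e:back}, its coordinate $\xi$ satisfies $\zz_0(\xi)\ne0$. By \eqref{e:g} and (R), $\zz_0$ vanishes neither on the forward orbit of $f$ starting at $\xi$ nor at its limit. So $f$ is $\Cl^2$ near the closure of this orbit, and Lemma \ref{l:perron} applies again. This proves property 1.

\emph{Step 2: the rescaling.}
Let $\zz_{sl}(\tau)=\zz_0(\xi(\tau))$. By \eqref{e:nf} and \eqref{e:g}, $\zz_{sl}'=g\,\zz_{sl}^2$. If $\zz(U(0))>0$, then $\zz_{sl}$ is positive and $(1/\zz_{sl})'\le c/2$. Together with \eqref{e:back}, this gives
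$$
\zz(U(\tau))\ge\frac{\zz_{sl}(\tau)}{2}\ge\frac{\zz_{sl}(0)}{2+c\,\zz_{sl}(0)\,\tau}.
$$
The right hand side is not integrable on $[0,+\infty[$. If $T=+\infty$, both
$$
t(\tau)=\int_0^\tau\zz(U)\,d\sigma\qquad\text{and}\qquad t_{sl}(\tau)=\int_0^\tau\zz_{sl}\,d\sigma
$$
are therefore diffeomorphisms of $[0,+\infty[$. This proves property 2.

\emph{Step 3: the decomposition.}
Set $U_{sl}=\iota(\xi(\tau))$. This is an orbit on $\M^c$, and the last two assertions of property 3 hold by definition.

Let $\bar\xi$ be the projection of $\xi(0)$ onto $\{\zz_0=0\}$ in the direction $\gamma'(0)$, and let $d(\tau)=|\xi(\tau)-\bar\xi|$. Then $d(0)\le C|\zz_{sl}(0)|$. Since $a(\bar\xi)=0$, we have $|a(\xi)|\le\ee|\xi-\bar\xi|$, so $d(\tau)\le d(0)e^{\ee\tau}$.

Let $W$ be the orbit starting at the point with coordinates $(\bar\xi,z(0))$. Its coordinates are $(\bar\xi,\bar z(\tau))$, with $|\bar z(\tau)|\le|z(0)|e^{-\lambda\tau}$. By \eqref{e:back}, $W$ lies in $\Sg$ and converges to $\iota(\bar\xi)$, and
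$$
U_f=\Lambda(\bar\xi,\bar z)\bar z,\qquad U_p=\Lambda(\xi,z)z-\Lambda(\bar\xi,\bar z)\bar z .
$$
The estimate on $U_f$ follows from $|z(0)|\le2|U_f(0)|$. The difference $p=z-\bar z$ satisfies
$$
p'=A(\xi,z)p+\big[A(\xi,z)-A(\bar\xi,\bar z)\big]\bar z,\qquad p(0)=0,
$$
whence
$$
e^{\lambda\tau}|p(\tau)|\le C|z(0)|\int_0^\tau\big(d(0)e^{\ee\sigma}+|p(\sigma)|\big)\,d\sigma .
$$
Gronwall's lemma, applied to $e^{\lambda\tau}|p|$ with the integrable weight $e^{-\lambda\sigma}$, gives $|p(\tau)|\le Cd(0)|z(0)|e^{-c\tau}$. We conclude that
$$
|U_p|\le C|p|+C(d+|p|)|\bar z|\le C\,|\zz_{sl}(0)|\,|U_f(0)|\,e^{-c\tau}.
$$

\emph{Step 4: the asymptotic behaviour.}
Let $\zz(U(0))>0$ and $T=+\infty$. By Step 2, as a function of $t_{sl}$, $\xi$ is a solution of \eqref{e:slow} defined on $[0,+\infty[$, and $|\xi|\le C\delta$. If $\delta$ is small it lies on $\N^{cs}$, so $U$ lies on $\M^{cs}$.

By \eqref{e:back}, $|U-U_{sl}|\le Ce^{-c\tau}$, and hence $|t-t_{sl}|\le C$. Also $t\le\tau$, because $\zz\le1$. For $U_\infty\in E$ it follows that
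$$
U-U_\infty=O(e^{-ct})\quad\Longleftrightarrow\quad U_{sl}-U_\infty=O(e^{-ct_{sl}}).
$$
By Lemma \ref{l:perron}, the condition on the right holds for some $U_\infty$ if $\xi(0)\in\N^s$, and it implies that $\xi(\tau)\in\N^s$ for all $\tau\ge0$. This proves property 4.

Finally, let $U(0)\in\M^s$ and $\zz(U(0))>0$. Then $\xi$ moves forward along an orbit of $f$ starting on $\N^s$, so $|\xi(\tau)|\le C|\xi(0)|$, while $|z|$ does not increase. Thus $|U(\tau)|\le C|U(0)|$ on $[0,T[$. If $|U(0)|<\delta/C$ this forces $T=+\infty$, and $U$ lies on $\M^s$ by what we have just shown.
\end{proof}

\begin{rem}
In \cite[Theorem 4.2]{BS} the decomposition is written in normal form coordinates. In the coordinates $(\xi,z)$ our three terms become $(\xi,0)$, $(0,\bar z)$ and $(0,p)$, and Step 3 gives the same estimates for them. As in \cite{BS}, the fast term solves the fast equation with the slow variables frozen at a point of $\Sg$.
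\end{rem}

\begin{rem}\label{r:cut}
In \cite{BS} the orbits are made global by replacing $F$ with $\rho F$, where $0\le\rho\le1$ is a cut-off function. Step 2 applies to $\rho F$ as well, with $\rho g$ in place of $g$. The exponential decay is lost where $\rho$ vanishes, so the decomposition has to be understood in the region where the equation is unchanged. If instead one multiplies only the first equation of \eqref{e:nf} by a cut-off function of $\xi$, all orbits stay in $\Omega$, and Steps 2 and 3 give their estimates for all $\tau\ge0$.
\end{rem}

\subsection{Proof of Proposition \ref{p:change}}\label{s:change}
Apply Lemma \ref{l:phase} to the system obtained in Section \ref{s:slow}. Since $K(0)=0$, the map $(x,z)\mapsto(\xi,z)$ is a local $\Cl^1$ diffeomorphism tangent to the identity. Regarding $A$ and $K$ as $\Cl^1$ functions of $(\xi,z)$, we obtain \eqref{e:nf}. The bound on $A$ holds near the origin by continuity. Next,
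$$
U=\iota(\xi-Kz)+z=\iota(\xi)+\Lambda z,\qquad
\Lambda z:=z-\Big[\int_0^1D\iota(\xi-\theta Kz)\,d\theta\Big]Kz .
$$
The matrix $\Lambda$ is $\Cl^1$ because $\iota$ is $\Cl^2$. Since $\Lambda(0)z=z$, we have $|\Lambda z|\ge|z|/2$ near the origin.

It remains to compare $\zz(U)$ with $\zz_0(\xi)$. Take a point near the origin with $\zz_0(\xi)=0$. Along its orbit $\xi$ is constant and $|z(\tau)|\le|z(0)|e^{-c\tau}$. So the orbit stays near the origin and $\zz(U(\tau))=O(e^{-c\tau})$. On the other hand $\zz(U)'=G\zz(U)$, and $|G|\le c/2$ near the origin because $G(0)=0$ by Hypothesis \ref{h:slow}. By (R), $\zz(U(0))=0$.

Thus $\zz(U)$, which is a $\Cl^1$ function of $(\xi,z)$, vanishes where $\zz_0(\xi)=0$. By (D), $\zz(U)=\mu\,\zz_0(\xi)$ with $\mu$ continuous. Since $\mu=1$ on $\{z=0\}$, we have $1/2\le\mu\le2$ near the origin. \qed

\end{document}
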